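\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Tt}{\mathfrak{T}}
\newcommand{\RT}{\mathcal{R}_{\Tt}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\Q}{\mathbb{Q}}

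\begin{document}

\title[A short proof of the transformation rule]{A short proof of the transformation rule for test ideals under finite morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schwede and Tucker describing how test ideals transform under a finite surjective morphism $\pi \colon Y \to X$ of normal $F$-finite varieties. It covers inseparable morphisms, arbitrary non-zero linear maps $K(Y) \to K(X)$, non-effective boundaries and triples, and requires no $\Q$-Gorenstein hypothesis. Both sides of the formula are written as modules of values of $p^{-e}$-linear maps into $K(X)$. The two containments then follow from one observation: such maps can be precomposed with linear maps.
\end{abstract}

\maketitle

\section{Introduction}

Test ideals arose in Hochster and Huneke's theory of tight closure \cite{HH90}. Through the work of Hara--Yoshida \cite{HY03} and Takagi \cite{Tak04} on pairs, they have become the characteristic $p > 0$ counterparts of multiplier ideals. For a finite surjective morphism $\pi \colon Y \to X$ of normal complex varieties, the multiplier ideal of a log $\Q$-Gorenstein pair $(X,\Delta)$ is the contraction to $K(X)$ of that of $(Y, \pi^*\Delta - \Ram_\pi)$, where $\Ram_\pi$ is the ramification divisor; see \cite[Theorem 9.5.42]{Laz04}.

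Schwede and Tucker found the corresponding rule for test ideals, in which contraction is replaced by the image under a linear map. Our purpose is to give a simpler proof of their theorem. Throughout, $\tau$ denotes the big test ideal.

\begin{mainthm}[Schwede--Tucker \cite{ST14}]
Let $\pi \colon Y \to X$ be a finite surjective morphism of normal integral Noetherian $F$-finite schemes of characteristic $p>0$. Let $\Delta$ be any $\Q$-divisor on $X$, let $\ba \neq 0$ be an ideal sheaf on $X$, and let $t \geq 0$ be a real number.
\begin{description}
\item[(Separable Case, Corollary \ref{cor:separable})] If $\pi$ is separable, the field trace satisfies
\[
\Tr\big(\pi_*\tau(Y; \pi^*\Delta - \Ram_\pi, (\ba\OO_Y)^t)\big) = \tau(X;\Delta,\ba^t).
\]
\item[(General Case, Theorem \ref{thm:main})] Every non-zero $K(X)$-linear map $\Tt \colon K(Y) \to K(X)$ determines a divisor $\RT \sim K_Y - \pi^*K_X$, and
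\[
\Tt\big(\pi_*\tau(Y; \pi^*\Delta - \RT, (\ba\OO_Y)^t)\big) = \tau(X;\Delta,\ba^t).
\]
\end{description}
\end{mainthm}

Let us describe the argument for $X = \Spec R$ and $Y = \Spec S$, with function fields $K \subseteq L$ and $\ba = R$. Given $R$-submodules $M_0, M_1, \ldots$ of a $K$-vector space and a vector $v$, consider all $p^{-e}$-linear maps sending $M_e$ into $R$, for all $e$, and let $\ev_R(v;M_\bullet)$ be the span of their values at $v$. The test ideal of $(X,\Delta)$ is a module of this kind, for certain $M_e \subseteq K$. By duality, so is the image under $\Tt$ of the test ideal on $Y$, for certain $N_e \subseteq L$. For a suitable $u \in L$, independent of $e$, there are maps
\[
M_e \xrightarrow{\ \cdot u\ } N_e \xrightarrow{\ \Tt\ } M_e
\]
whose composite is multiplication by $\Tt(u) \neq 0$. Precomposing with them gives
\[
\ev_R(\Tt(u)x; M_\bullet) \subseteq \ev_R(ux; N_\bullet) \subseteq \ev_R(x;M_\bullet).
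\]
When $x \neq 0$ is sufficiently divisible, the outer terms are both the right side of the formula and the middle term is the left side.

The original proof treats the two containments separately, after reducing to effective divisors. One containment rests on a criterion for transposing a $p^{-e}$-linear map along $\Tt$ \cite[Theorem 5.7]{ST14}. This criterion uses the correspondence between maps and $\Q$-divisors, and is proved by computing with generators of $\Hom$-modules in codimension one. The other containment needs a second description of the test ideal by round-downs, and a second computation with generators \cite[Lemma 6.22, Proposition 6.24]{ST14}. None of these steps is needed here. Beyond elementary facts about divisors, the formula in the General Case uses only that test ideals exist and localize, without which it could not be stated. For the Separable Case we also quote, as \cite{ST14} does, the classical equality of the Dedekind and K\"ahler differents.

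There have been several later treatments. Blickle, Schwede and Tucker give a proof by parameter test modules when $K_X+\Delta$ is $\Q$-Cartier \cite[Proposition 4.4]{BST15}. Epstein and Schwede prove transformation rules for the tight interior of a module \cite[Section 6]{ES14}. Carvajal-Rojas and St\"abler prove a rule for general Cartier modules \cite[Theorems A and B]{CRS23}. On $Y$ they use the pull-back of the Cartier algebra on $X$, and they reach the divisorial statement through the theory of functorial test modules and an extension of the transposition criterion.

\begin{remark}
We borrow several ideas. The description of test ideals by values of maps goes back to Hara and Takagi \cite[Lemma 2.1]{HT04}, and also underlies the tight interior of \cite{ES14}. The view that transformation rules should follow formally from duality is that of \cite{CRS23}. Passing to $S$ and returning by a linear map is how one shows that tight closure contracts from module-finite extensions; see \cite[Chapter 1]{Hun96}. Finally, if our two arrows are unwound, they give back the transposition and restriction of maps used in \cite[Propositions 6.20 and 6.24]{ST14}. Our contribution is to apply duality first, to all the maps on $Y$ at once. One then compares the modules $M_e$ and $N_e$ instead of the maps defined on them, and this takes a single chain of inequalities of divisors.
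\end{remark}

\section{Divisors, $p^{-e}$-linear maps, and evaluation}

\subsection{Conventions}

All rings and schemes are Noetherian and $F$-finite of characteristic $p>0$. We write $q = p^e$ and $q' = p^{e'}$, where $e,e' \geq 0$. The letter $R$ denotes a normal domain with fraction field $K$. If $V$ is a $K$-vector space, an additive map $\theta \colon V \to K$ is \emph{$p^{-e}$-linear} (over $K$) if $\theta(a^q v) = a\,\theta(v)$ for all $a \in K$ and $v \in V$. Such a map takes $R$-submodules to $R$-submodules, compatibly with localization.

\subsection{Twisting by a divisor}

A \emph{divisor} is a Weil divisor with integer coefficients. For a divisor $D$ on $\Spec R$, put
\[
R(D) = \{x \in K^\times : \Div(x) + D \geq 0\} \cup \{0\}.
\]
This non-zero fractional ideal is the intersection of its localizations at the height one primes.

\begin{lemma}\label{lem:twist}
If $\phi \colon K \to K$ is $p^{-e}$-linear and $G$, $D$ are divisors, then
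\[
\phi(R(G)) \subseteq R \iff \phi(R(G+qD)) \subseteq R(D).
\]
\end{lemma}

\begin{proof}
Both containments can be tested at height one primes, so we may assume $D = \Div(f)$. The second then reads $\phi(f^{-q}R(G)) \subseteq f^{-1}R$, which is the first divided by $f$.
\end{proof}

\subsection{Evaluation modules}

Fix an ideal $0 \neq \ba \subseteq R$ and a real number $t \geq 0$, and abbreviate $\ba_e = \ba^{\lceil t(q-1)\rceil}$.

\begin{definition}\label{def:ev}
Let $V$ be a $K$-vector space and $M_\bullet = (M_e)_{e \geq 0}$ any sequence of $R$-submodules of $V$. For $v \in V$, define the $R$-module
\[
\ev_R(v;M_\bullet) = \sum_{e \geq 0}\ \sum_{\theta} \theta(\ba_e v) \subseteq K,
\]
where $\theta$ runs over the $p^{-e}$-linear maps $V \to K$ with $\theta(M_e) \subseteq R$.
\end{definition}

\begin{lemma}\label{lem:functorial}
If $g \colon V \to V'$ is $K$-linear and $g(M_e) \subseteq M'_e$ for all $e$, then for every $v \in V$,
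\[
\ev_R(g(v);M'_\bullet) \subseteq \ev_R(v;M_\bullet).
\]
\end{lemma}

\begin{proof}
If $\theta(M'_e) \subseteq R$, then $(\theta \circ g)(M_e) \subseteq R$ and $\theta(\ba_e\, g(v)) = (\theta\circ g)(\ba_e v)$.
\end{proof}

\section{Linear maps of function fields and their divisors}

The material in this section is standard; compare \cite[Sections 2.4 and 4.2]{ST14}.

\begin{setting}\label{set:finite}
Let $R \subseteq S$ be a module-finite extension of normal domains with fraction fields $K \subseteq L$, let $\pi \colon Y = \Spec S \to X = \Spec R$ be the induced morphism, and let $\Tt \colon L \to K$ be a non-zero $K$-linear map. Note that every non-zero $S$-submodule of $L$ spans $L$ over $K$.
\end{setting}

\subsection{Duality}

\begin{lemma}\label{lem:fields}
For a finite dimensional $L$-vector space $V$, the map $\psi \mapsto \Tt \circ \psi$ is a bijection $\Hom_L(V,L) \to \Hom_K(V,K)$.
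\end{lemma}

\begin{proof}
It is injective because a non-zero $\psi$ is onto, and both sides have $K$-dimension $\dim_K V$.
\end{proof}

Taking $V = L$, we see that $y \mapsto \Tt(y\,\cdot)$ identifies $\{y \in L : \Tt(yS) \subseteq R\}$ with $\Hom_R(S,R)$, which is a reflexive $S$-module of rank one.

\begin{definition}\label{def:RT}
The divisor $\RT$ on $Y$ is defined by $S(\RT) = \{y \in L : \Tt(yS) \subseteq R\}$.
\end{definition}

In other words, $\RT$ is the divisor of $\Tt$ regarded as a rational section of $\Hom_R(S,R)$, as in \cite[Section 2.4]{ST14}. Its formation commutes with localization on $X$, so it is also defined when $X$ is not affine.

\begin{lemma}\label{lem:dual}
For an $S$-submodule $N \subseteq L$ and a divisor $D$ on $X$,
\[
\Tt(N) \subseteq R(D) \iff N \subseteq S(\RT + \pi^*D).
\]
\end{lemma}

\begin{proof}
Every height one prime of $S$ lies over a height one prime of $R$, so both containments can be tested after localizing at the latter. We may thus assume $D = \Div(f)$, and the claim is Definition \ref{def:RT} applied to the elements of $fN$.
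\end{proof}

Lemma \ref{lem:dual} says that $y \mapsto \Tt(y\,\cdot)$ identifies $\pi_*\OO_Y(\RT + \pi^*D)$ with $\mathcal{H}om_{\OO_X}(\pi_*\OO_Y,\OO_X(D))$, whether or not $X$ is affine. For $D = K_X$ the latter sheaf is $\pi_*\omega_Y$, with the usual choice $\omega_Y = \pi^!\omega_X$. Hence $\RT \sim K_Y - \pi^*K_X$, as asserted in the Main Theorem. Canonical divisors will not appear again.

\subsection{The divisor of the trace}

When $L/K$ is separable, $\Ram_\pi$ is the divisor whose coefficient at a height one prime $Q \subseteq S$ is the length of $(\Omega_{S/R})_Q$. We use the following classical theorem on differents, which places no condition on the residue fields.

\begin{theorem}[{\cite[10.17]{Kun86}; see also \cite{dS97}}]\label{thm:different}
Let $A$ be a discrete valuation ring and $B$ its integral closure in a finite separable extension $L$ of its fraction field. Then the inverse of the fractional ideal $\{y \in L : \Tr(yB) \subseteq A\}$ is the zeroth Fitting ideal of $\Omega_{B/A}$.
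\end{theorem}

Apply this to $A = R_{Q \cap R}$. The first ideal has order at $Q$ equal to the coefficient of $\mathcal{R}_{\Tr}$, and the second has order equal to the length of $(\Omega_{S/R})_Q$. Therefore
\begin{equation}\label{eq:ram}
\mathcal{R}_{\Tr} = \Ram_\pi .
\end{equation}

\section{Test ideals and finite morphisms}

\subsection{The test ideal as an evaluation module}

We recall the definition of the test ideal, together with a well known description of it.

\begin{definition}[{\cite[Definitions 6.3 and 6.13]{ST14}}]\label{def:tau}
For a $\Q$-divisor $\Delta$ on $X = \Spec R$, put
\[
M^\Delta_e = R(\lceil (q-1)\Delta\rceil),
\]
and let $\CC_e(\Delta)$ be the set of $p^{-e}$-linear maps $\phi \colon K \to K$ with $\phi(M^\Delta_e) \subseteq R$. Call an $R$-submodule $J \subseteq K$ \emph{$\Delta$-compatible} if $\phi(\ba_e J) \subseteq J$ for all $e \geq 0$ and all $\phi \in \CC_e(\Delta)$.

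If $\Delta \geq 0$, the \emph{test ideal} $\tau(X;\Delta,\ba^t)$ is the smallest non-zero $\Delta$-compatible ideal of $R$. In general it is $f^{-1}\tau(X;\Delta + \Div(f),\ba^t)$, for any $0 \neq f \in R$ with $\Delta + \Div(f) \geq 0$.
\end{definition}

This smallest ideal exists and its formation commutes with localization \cite[Theorem 3.18, Proposition 3.23(ii)]{Sch11}. On a non-affine scheme the test ideal is defined by gluing.

\begin{lemma}[{cf.\ \cite[Lemma 2.1]{HT04}, \cite[Section 3]{Sch11}}]\label{lem:tau}
Let $\Delta$ be any $\Q$-divisor and write $\tau = \tau(X;\Delta,\ba^t)$.
\begin{itemize}
\item[(a)] $\tau$ is the smallest non-zero $\Delta$-compatible submodule of $K$.
\item[(b)] For $0 \neq x \in K$ we have $\tau \subseteq \ev_R(x;M^\Delta_\bullet)$, with equality if $x \in \tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\Delta \geq 0$ then $R$ is compatible, so a non-zero compatible $J \subseteq K$ contains the non-zero compatible ideal $J \cap R$, and hence $\tau$. In general, $\phi \mapsto f\phi(f^{-1}\,\cdot) = \phi(f^{q-1}\,\cdot)$ is a bijection from $\CC_e(\Delta)$ to $\CC_e(\Delta + \Div(f))$. Thus $J$ is $\Delta$-compatible exactly when $fJ$ is $(\Delta + \Div(f))$-compatible, which reduces us to the first case.

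(b) The module $\ev_R(x;M^\Delta_\bullet)$ contains $x$ (take $e=0$) and lies in every compatible module containing $x$. By (a), it suffices to show that it is compatible. For every real number $s$,
\[
\lceil (qq'-1)s\rceil \leq \lceil (q'-1)s\rceil + q'\lceil (q-1)s\rceil .
\]
Let $\phi \in \CC_e(\Delta)$, $\phi' \in \CC_{e'}(\Delta)$, $a \in \ba_e$ and $a' \in \ba_{e'}$. The inequality for the coefficients of $\Delta$, together with Lemma \ref{lem:twist}, gives $\phi'(M^\Delta_{e+e'}) \subseteq M^\Delta_e$, so $\phi\circ\phi' \in \CC_{e+e'}(\Delta)$. The inequality for $s=t$ gives $a^{q'}a' \in \ba_{e+e'}$. Hence $\phi(a\,\phi'(a'x)) = (\phi\circ\phi')(a^{q'}a'x)$ lies in $\ev_R(x;M^\Delta_\bullet)$.
\end{proof}

\subsection{The transformation rule}

\begin{setting}\label{set:main}
In Setting \ref{set:finite}, let $\Delta$ be a $\Q$-divisor on $X$ and put
\[
\Delta_Y = \pi^*\Delta - \RT, \qquad N_e = S\big(\RT + \lceil (q-1)\pi^*\Delta\rceil\big).
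\]
Over $S$, Definitions \ref{def:ev} and \ref{def:tau} are applied with the ideal $\ba S$. We abbreviate $\tau_X = \tau(X;\Delta,\ba^t)$ and $\tau_Y = \tau(Y;\Delta_Y,(\ba S)^t)$.
\end{setting}

We first express $\Tt(\tau_Y)$ as an evaluation module over $R$.

\begin{proposition}\label{prop:push}
In Setting \ref{set:main}, $\Tt(\tau_Y) = \ev_R(y;N_\bullet)$ for every $0 \neq y \in \tau_Y$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:fields} to $V = F^e_*L$, that is, to $L$ with scalars acting through $q$-th powers. It shows that $\psi \mapsto \theta = \Tt\circ\psi$ is a bijection from the $p^{-e}$-linear maps $L \to L$ over $L$ to the $p^{-e}$-linear maps $L \to K$ over $K$. Since $N_e = S(\lceil (q-1)\Delta_Y\rceil + q\RT)$, Lemmas \ref{lem:twist} and \ref{lem:dual} give
\begin{equation}\label{eq:equiv}
\psi \in \CC_e(\Delta_Y) \iff \psi(N_e) \subseteq S(\RT) \iff \theta(N_e) \subseteq R .
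\end{equation}
By Lemma \ref{lem:tau}(b) on $Y$, it follows that $\Tt(\tau_Y) = \sum_e \sum_\theta \theta(\ba_e S y)$, where $\theta$ runs over the maps with $\theta(N_e) \subseteq R$. If $\theta$ is such a map then so is $\theta(s\,\cdot)$ for each $s \in S$, so the factor $S$ may be dropped.
\end{proof}

\begin{theorem}\label{thm:main}
In Setting \ref{set:main}, $\Tt(\tau_Y) = \tau_X$.
\end{theorem}

\begin{proof}
Let $B$ be the reduced divisor with the same support as $\Delta$, and put $D_e = \lceil (q-1)\Delta\rceil$. Pulling back $D_e - B \leq (q-1)\Delta \leq D_e$ and rounding up gives
\[
\pi^*D_e - \pi^*B \ \leq\ \lceil (q-1)\pi^*\Delta\rceil\ \leq\ \pi^*D_e .
\]
Since $S(\RT - \pi^*B)$ spans $L$ over $K$, it contains an element $u$ with $\Tt(u) \neq 0$. For every $e$ we then have
\begin{equation}\label{eq:arrows}
u\,M^\Delta_e \subseteq N_e \qquad\text{and}\qquad \Tt(N_e) \subseteq M^\Delta_e ,
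\end{equation}
the first by the left inequality, and the second by the right inequality and Lemma \ref{lem:dual}.

Take $0 \neq x \in \tau_X$. Since $\tau_Y$ spans $L$ over $K$, after multiplying $x$ by a non-zero element of $R$ we may assume $ux \in \tau_Y$. Note that $\Tt(ux) = \Tt(u)x \neq 0$. Now
\[
\tau_X \subseteq \ev_R(\Tt(ux);M^\Delta_\bullet) \subseteq \ev_R(ux;N_\bullet) \subseteq \ev_R(x;M^\Delta_\bullet) = \tau_X ,
\]
where the outer relations are Lemma \ref{lem:tau}(b) and the inner ones are Lemma \ref{lem:functorial} applied to \eqref{eq:arrows}. So all these modules are equal, and the middle one is $\Tt(\tau_Y)$ by Proposition \ref{prop:push}.
\end{proof}

Combining this with \eqref{eq:ram} gives the rule for the field trace.

\begin{corollary}\label{cor:separable}
If $\pi$ is separable, then $\Tr\big(\tau(Y;\pi^*\Delta - \Ram_\pi,(\ba S)^t)\big) = \tau(X;\Delta,\ba^t)$.
\end{corollary}

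The two equalities in the Main Theorem can be checked on affine open subsets of $X$, so its proof is complete.

\section{Further remarks}

Schwede and Tucker also show that the characteristic zero rule holds unchanged when the trace is surjective \cite[Section 6.3]{ST14}. Their deduction uses the transposition criterion once more. It goes through with \eqref{eq:equiv} and \eqref{eq:arrows} instead, as follows.

\begin{corollary}
In Setting \ref{set:main}, suppose that $\pi$ is separable, $\Tt = \Tr$, and $\Tr(S) = R$. Then $\tau_Y \cap K = \tau_X$.
\end{corollary}

\begin{proof}
Choose $s \in S$ with $\Tr(s) = 1$. If $x \in \tau_Y \cap K$, then $x = \Tr(sx) \in \tau_X$.

Conversely, let $\phi \in \CC_e(\Delta)$. By separability $L = K \otimes_{K^q} L^q$, so the rule $\psi(ay^q) = \phi(a)y$, for $a \in K$ and $y \in L$, extends $\phi$ to a $p^{-e}$-linear map $\psi \colon L \to L$. Since $\Tr(y^q) = \Tr(y)^q$, we have $\Tr \circ\, \psi = \phi \circ \Tr$. This map sends $N_e$ into $R$ by \eqref{eq:arrows}, so $\psi \in \CC_e(\Delta_Y)$ by \eqref{eq:equiv}. Thus the non-zero module $\tau_Y \cap K$ is $\Delta$-compatible, and it contains $\tau_X$ by Lemma \ref{lem:tau}(a).
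\end{proof}

\begin{remark}
We never used that the coefficients of $\Delta$ are rational. Of the ideals $\ba_e$ we used only that they are non-zero, that $\ba_0 = R$, and that $\ba_e^{[q']}\ba_{e'} \subseteq \ba_{e+e'}$. Test ideals exist in this generality by \cite[Theorem 3.18]{Sch11}. Hence Theorem \ref{thm:main} holds, with the same proof, for $\mathbb{R}$-divisors and for any such sequence of ideals, and in particular for mixed test ideals.
\end{remark}

\end{document}
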